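# Pulling back tensor fields from a finite quotient: a proof without slices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a finite group $G$ act on a smooth variety $X$. Losik, Michor and Popov proved that a rational tensor field $\tau$ on $X/G$ has regular pull back to $X$ if and only if $\operatorname{div}_R(\tau)\ge 0$, where $R$ is the reflection divisor. We give a one-page proof. Rescaling a single coordinate differential of $X/G$ produces a frame on $X$. In this frame, the multiplicities of $\operatorname{div}_R(\tau)$ are seen to be the orders of vanishing of the pull back. The argument also gives a sharp version in positive characteristic.

## 1. The theorem

The field $k$ is algebraically closed and, except in §4.2, of characteristic $0$. Let $X$ be an irreducible smooth variety of dimension $n$. Let $G$ be a finite group acting on $X$ with geometric quotient $\pi:X\to Y=X/G$. As in [LMP], we replace $G$ by its image in $\operatorname{Aut}X$, so the action is faithful.

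Locally on $Y$, the map $\pi$ is $\operatorname{Spec}A\to\operatorname{Spec}A^G$ [PV, §4]. Thus $Y$ is normal, $\pi$ is finite and surjective, its fibres are the orbits, and $[k(X):k(Y)]=|G|$. We regard $k(Y)$ as a subfield of $k(X)$.

**Orders.** The order $\operatorname{ord}_D\sigma$ of a rational tensor field $\sigma$ along a prime divisor $D$ is the least order of its coefficients in a local frame at a general point of $D$. Here $\operatorname{ord}_D0=\infty$. The choice of frame does not matter, since a transition matrix and its inverse are both regular.

**The reflection divisor.** Let $C\subset Y$ be a prime divisor, and let $D\subset X$ be a prime divisor with $\pi(D)=C$. Fixed point sets are closed, so the stabilizer of a general $x\in D$ is the subgroup $H$ fixing $D$ pointwise. Stabilizers within a fibre are conjugate, so $r_C:=|H|$ depends only on $C$. Put
$$R=\sum_{r_C>1}r_C\,C .$$

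This is the divisor $R_{X/G}$ of [LMP, §2.6]. There $Y$ is stratified by the conjugacy class of the pair $(G_x,T_xX)$, and the closure of each component of a codimension one stratum receives the coefficient $|G_x|$. To compare the definitions, note that the trace of $h\in H$ on $T_xX$ is a regular function of $x\in D$ with finitely many values, hence constant. So a dense open subset of $C$ lies in a single stratum. If $H=1$, this is the open stratum of free orbits. Otherwise it is disjoint from that stratum, so it has codimension one, and $C$ receives the coefficient $|H|$.

**The $R$-divisor.** Call $v=(v_1,\dots,v_n)$ *adapted to $C$* if, on some smooth open set $V\subset Y$ meeting $C$,

- the $v_i$ are regular and $dv_1,\dots,dv_n$ is a frame of the cotangent bundle;
- $v_n$ generates the ideal of $C\cap V$.

Such systems exist because $Y$ and $C$ are smooth at a general point of $C$. Let $\partial_1,\dots,\partial_n$ be the dual frame. A nonzero rational tensor field of type $\binom pq$ on $Y$ has a unique expression
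$$\tau=\sum_{I,J}f_{IJ}\;\partial_{i_1}\otimes\cdots\otimes\partial_{i_p}\otimes dv_{j_1}\otimes\cdots\otimes dv_{j_q},\qquad f_{IJ}\in k(Y).\tag{1}$$
Let $\delta_{IJ}$ be the number of factors $dv_n$ minus the number of factors $\partial_n$ in the term $(I,J)$. For an integer $b\ge1$ put
$$\rho_b(\tau;v)=\min_{I,J}\bigl(b\operatorname{ord}_Cf_{IJ}+(b-1)\delta_{IJ}\bigr).$$
Choosing an adapted system for each $C$, define
$$\operatorname{div}_R(\tau)=\sum_C\rho_{r_C}(\tau;v)\,C .$$
Since $\rho_1(\tau;v)=\operatorname{ord}_C\tau$, this is the definition in [LMP, §3.6]. We do not assume that it is independent of the choices; that will follow from the proof.

**The pull back.** The extension $k(X)/k(Y)$ is finite and separable, so the $dv_i$ are also a $k(X)$-basis of the rational $1$-forms on $X$. The pull back $\pi^*\tau$ is expression (1) read on $X$, with the $\partial_i$ again denoting the dual basis.

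> **Theorem.** Let $\tau$ be a nonzero rational tensor field on $Y$. For every prime divisor $D\subset X$ and every system $v$ adapted to $C=\pi(D)$,
> $$\operatorname{ord}_D(\pi^*\tau)=\rho_{r_C}(\tau;v).\tag{2}$$
> Consequently $\operatorname{div}_R(\tau)$ is a well-defined divisor, and
> $$\pi^*\tau\text{ is regular on }X\iff\operatorname{div}_R(\tau)\ge0 .$$

The final equivalence is the main theorem of Losik, Michor and Popov [LMP, Theorem 3.8.1], with the same hypotheses.

## 2. Earlier proofs, and what is new

The proof in [LMP] has five parts:

1. Luna's étale slice theorem gives a cyclic linear model along each codimension one stratum (Theorem 2.2.1 and Lemma 2.5.1).
2. The case $R=0$ is treated separately (§3.5).
3. Estimates on Jacobian matrices and an induction on $p+q$ show that $\rho_b$ is independent of the coordinates (Lemmas 3.6.1 and 3.6.2).
4. The construction is shown to be compatible with étale maps (Lemma 3.7.1).
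5. The two implications are proved separately in the model, using characters of the stabilizer and division with remainder (§3.8).

The shortest earlier proof I know is that of Kriegl, Losik and Michor [KLM, Theorem 3.7], for holomorphic tensor fields and linear actions over $\mathbb C$. It uses the holomorphic slice theorem, a power series calculation for a cyclic group, and coordinate independence, for whose details it refers to [LMP]. Recently Catanese and Franciosi [CF, §3.1] treated type $\binom22$, again by a character calculation in the cyclic model.

Related local statements are standard in logarithmic and orbifold geometry. They include the analytic normal form of a ramified cover [CKT, Construction 2.18], the pull-back isomorphism for logarithmic differentials [GKK, §2.C], and the description of adapted differentials on a uniformization [KR, Observation 3.10]. Quoting these would move the local calculation into the reference. We use none of them.

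**What is new** is a proof that needs none of parts 1–5. The earlier proofs construct special coordinates from the action and then transfer the answer to arbitrary coordinates. We keep the given coordinates on $Y$ and make a diagonal change of frame on $X$. The new frame need not come from coordinates or be equivariant. So there is no linearization, no extraction of roots, and no étale or analytic neighbourhood. Both implications and coordinate independence follow from the single identity (2). That identity is not stated in [LMP], although it is visible in the one-dimensional example there.

The ingredients are classical, and I claim no novelty for them. Step 1 below is a form of the calculation behind the Riemann–Hurwitz formula and the logarithmic pull-back isomorphism. Step 3 is the equality between ramification index and order of inertia from Hilbert's ramification theory. Both are proved here in full.

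## 3. The proof

Besides the basic properties of $\pi$ recalled in §1, we use three textbook facts.

- **(a)** In characteristic $0$, a dominant morphism between irreducible varieties of the same dimension has bijective differential at a general point [Hs, III.10.5].
- **(b)** A finitely generated torsion-free module over a discrete valuation ring is free.
- **(c)** A rational function on a smooth variety is regular if it has no pole along any prime divisor [Hs, II.6.3A].

Choose $u\in k(X)$ with $\operatorname{ord}_Du=1$, and write
$$v_n=w\,u^e,\qquad e\ge1,\quad \operatorname{ord}_Dw=0 .$$
Every nonzero $f\in k(Y)$ is a power of $v_n$ times a unit of $\mathcal O_{Y,C}$. Hence
$$\operatorname{ord}_Df=e\operatorname{ord}_Cf.\tag{3}$$
Let $x$ be a general point of $D$ and put $y=\pi(x)$. In particular, $y\in V$, the function $w$ is a unit at $x$, and $D$ is smooth at $x$ with local equation $u$. Subtracting constants from $v_1,\dots,v_{n-1}$ does not change (1), so we may assume that all the $v_i$ vanish at $y$.

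**Step 1. The forms $dv_1,\dots,dv_{n-1}$ and $\eta:=u^{1-e}dv_n$ are a frame on $X$ near $x$.**

The forms $dv_1,\dots,dv_{n-1}$ restrict to a basis of $T_y^*C$. By (a), applied to $D\to C$, they also restrict to a basis of $T_x^*D$. Since $T_xD=\ker d_xu$, it follows that
$$dv_1,\dots,dv_{n-1},du\quad\text{is a basis of }T_x^*X.\tag{4}$$
Differentiating $v_n=wu^e$ gives
$$\eta=e\,w\,du+u\,dw.\tag{5}$$
So $\eta$ is regular at $x$, and its value there is the nonzero multiple $e\,w(x)$ of $d_xu$. We may therefore replace $du$ by $\eta$ in (4).

**Step 2. We have $\operatorname{ord}_D(\pi^*\tau)=\rho_e(\tau;v)$.**

The dual frame consists of $\partial_1,\dots,\partial_{n-1}$ and $\xi:=u^{e-1}\partial_n$. Substitute $dv_n=u^{e-1}\eta$ and $\partial_n=u^{1-e}\xi$ in (1). The coefficients of $\pi^*\tau$ in these frames are then
$$u^{(e-1)\delta_{IJ}}f_{IJ}.$$
By (3), their orders along $D$ are $e\operatorname{ord}_Cf_{IJ}+(e-1)\delta_{IJ}$. Take the minimum.

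**Step 3. We have $e=r_C$.**

The coherent sheaf $\pi_*\mathcal O_X$ is torsion-free of rank $|G|$. By (b), applied to $\mathcal O_{Y,C}$, it is free near the general point $y$ of $C$. So the scheme-theoretic fibre over $y$ has length $|G|$. The group permutes the $|G|/|G_x|$ points of this fibre transitively, so each contributes length $|G_x|=r_C$.

Since $v_1,\dots,v_n$ generate the maximal ideal at $y$, the local ring of the fibre at $x$ is
$$\mathcal O_{X,x}/(v_1,\dots,v_{n-1},u^e).$$
By (4), the functions $v_1,\dots,v_{n-1},u$ are local parameters at $x$. This ring is therefore $k[u]/(u^e)$, which has length $e$. Hence $e=r_C$.

**Conclusion.** Steps 2 and 3 give (2). Since $\pi$ is finite and surjective, the images of the prime divisors of $X$ are exactly the prime divisors of $Y$. Thus (2) shows that the coefficients of $\operatorname{div}_R(\tau)$ are independent of $v$ and almost all zero. They are all nonnegative exactly when $\pi^*\tau$ has no pole along any prime divisor. By (c), applied to its coefficients in local frames, this holds exactly when $\pi^*\tau$ is regular. ∎

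## 4. Two complements

Neither is needed for the theorem.

### 4.1. Arbitrary multiplicities

In [LMP] the numbers $\rho_b$ are used to define $\operatorname{div}_B(\tau)$ for any effective divisor $B$ on any normal variety $Y$. Their independence of $v$ in this generality [LMP, Lemma 3.6.2] also follows from our proof, because Steps 1 and 2 do not involve the group.

Fix a system $v$ adapted to $C$ on an affine open set $V$, and consider the finite cover
$$X'=\{z^b=v_n\}\subset V\times\mathbb A^1$$
of $V$. It is smooth because $dv_n$ vanishes nowhere, and irreducible by Eisenstein's criterion. The prime divisor $\{z=0\}$ lies over $C$ and has $e=b$. By Step 2, for every adapted system $\tilde v$, the number $\rho_b(\tau;\tilde v)$ is the order along $\{z=0\}$ of the pull back of $\tau$. So it does not depend on $\tilde v$.

### 4.2. Positive characteristic

The introduction of [LMP] remarks that its proofs could be extended to positive characteristic under unspecified non-divisibility and magnitude conditions. Our proof gives a precise condition, which is also necessary when $X$ is affine. For the related question about differential forms and linear actions with polynomial invariants, see Hartmann [Hm].

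> **Proposition.** Let $\operatorname{char}k=\ell>0$. Assume that every orbit lies in an affine open set, and keep the definitions of $r_C$, $\rho_b$ and $\operatorname{div}_R$.
>
> 1. If $\ell$ divides no $r_C$, then the Theorem holds, even when $\ell$ divides $|G|$.
> 2. If $X$ is affine and $\ell\mid r_C$ for some $C$, then there is a tensor field $\tau$ with $\pi^*\tau$ regular and $\rho_{r_C}(\tau;v)=-1$ for every $v$ adapted to $C$.

*Proof.* The extension $k(X)/k(Y)$ is Galois, so the pull back is defined as before. The pointwise stabilizer of $D$ is its inertia group. The order of an inertia group is the ramification index times the inseparable degree of the residue extension [Se, Ch. I, §7]. Thus $r_C=es$, where $s$ is the inseparable degree of $k(D)/k(C)$, a power of $\ell$.

*Part 1.* If $\ell\nmid r_C$, then $s=1$ and $e=r_C$ is nonzero in $k$. Fact (a) holds for the separable map $D\to C$. Steps 1 and 2 and the conclusion now apply unchanged.

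*Part 2.* If $\ell\mid r_C$, then $\ell\mid e$ or $s>1$. By (5), at a general point $x\in D$ we have $\eta(x)=e\,w(x)\,d_xu$. If $\ell\mid e$, this is zero. If $s>1$, then $dv_1,\dots,dv_{n-1}$ are dependent on $T_xD$, so the covectors in (4) are dependent. In both cases $dv_1\wedge\dots\wedge dv_{n-1}\wedge\eta$ vanishes along $D$.

Regard $\omega=v_n^{-1}dv_1\wedge\dots\wedge dv_n$ as an alternating tensor field on $Y$. Then
$$\pi^*\omega=(wu)^{-1}\,dv_1\wedge\dots\wedge dv_{n-1}\wedge\eta$$
has no pole along any $D$ over $C$. Since $Y$ is affine, some $h\in k[Y]$ vanishes on the images of the finitely many polar divisors of $\pi^*\omega$, but not identically on $C$. For large $N$, the field $\tau=h^N\omega$ has regular pull back. In any system adapted to $C$, each nonzero term of $\tau$ has $\operatorname{ord}_Cf_{IJ}=-1$ and $\delta_{IJ}=1$. Hence
$$\rho_{r_C}(\tau;v)=-r_C+(r_C-1)=-1.\qquad∎$$
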